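\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\P}{\mathscr{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{A Contraction Argument for the Limiting Curves\\ of the Pascal-Adic Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a function of finitely many binary digits, summed along a tower of the Pascal-adic transformation. Janvresse, de la Rue and Velenik proved that, under a nondegeneracy condition, the deviation of these sums from a straight line converges after rescaling to a self-affine curve of Takagi type. We give a one-page proof of their theorem. The rule for stacking the towers is a perturbation of the fixed-point equation of the curve, and this equation is contracting. The same identity gives their compactness theorem for the degenerate case, and extends the convergence to H\"older functions.
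\end{abstract}

\section{Introduction}

\subsection{The transformation and its towers}
\label{s:towers}

The \emph{Pascal-adic transformation} is one of the first examples in Vershik's theory of adic transformations \cite{V}. We use its description by cutting and stacking (see \cite{MP,JRV}).

Denote by $\P_n$ the partition of $[0,1[$ into dyadic intervals of length $2^{-n}$, and by $S_n(x)$ the sum of the first $n$ binary digits of $x$. The $\binom nk$ atoms of $\P_n$ on which $S_n=k$ are the rungs of a tower $\tau_{n,k}$. We start from $\tau_{1,0}:=[0,1/2[$ and $\tau_{1,1}:=[1/2,1[$. From bottom to top, $\tau_{n,k}$ then consists of
\begin{equation}
\label{stack}
\text{the right halves of the rungs of $\tau_{n-1,k-1}$, then the left halves of those of $\tau_{n-1,k}$,}
\end{equation}
a tower with index out of range being empty. The map $T$ translates each rung onto the one above it. This defines $T$ outside a countable set. For $0<p<1$, it preserves the measure $\mu_p$ under which the digits are independent and equal to $1$ with probability $p$.

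\subsection{The self-affine curves as fixed points}

Let $E$ be the space of continuous functions on $[0,1]$ which vanish at $0$ and $1$. Throughout, $\|\cdot\|$ is the supremum norm. For $0<r<1$ and $u,v\in E$, we define the \emph{tent} $\Lambda_r\in E$ and the \emph{juxtaposition} $u*_rv\in E$ by
$$
\Lambda_r(t):=\min\Bigl(\frac tr,\frac{1-t}{1-r}\Bigr),
\qquad
(u*_rv)(t):=
\begin{cases}
r\,u\bigl(\frac tr\bigr) & \text{if } t\le r,\\[2pt]
(1-r)\,v\bigl(\frac{t-r}{1-r}\bigr) & \text{if } t\ge r.
\end{cases}
$$
Both expressions are jointly continuous in $(r,t)$, so $\Lambda_r$ and $u*_rv$ depend continuously on $r$ as elements of $E$. Juxtaposition is linear in the pair $(u,v)$, and
\begin{equation}
\label{norm}
\|u*_rv\|=\max\bigl(r\|u\|,\,(1-r)\|v\|\bigr).
\end{equation}
By Banach's fixed-point theorem, there is therefore a unique $\M_p\in E$ such that
\begin{equation}
\label{fixed}
\M_p=\Lambda_p+\M_p*_p\M_p .
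\end{equation}
Equation \eqref{fixed} says that the graph of $\M_p$ is the union of its images under $(x,y)\mapsto(px,py+x)$ and $(x,y)\mapsto\bigl((1-p)x+p,(1-p)y-x+1\bigr)$. Thus $\M_p$ is the self-affine map of \cite[Section 1.2]{JRV}. We have $\M_p(p)=1$, and $\M_{1/2}$ is twice the function of Takagi \cite{T}.

\subsection{Earlier proofs and related work}

The convergence of rescaled ergodic sums to $\M_p$ is due to Janvresse, de la Rue and Velenik \cite{JRV}. They encode polygonal approximations by triangular arrays, and compute the asymptotics of these arrays at every depth. Uniform convergence then rests on their Proposition~3.1, an exponential bound proved by estimating polynomials in two variables and comparing binomial coefficients along paths which may reach the sides of Pascal's triangle.

Their results were extended by Minabutdinov \cite{M15}, and by Lodkin and Minabutdinov \cite{LM}, who use Krawtchouk polynomials to study the degenerate case. The extension to polynomial adic systems in \cite{M17} follows the scheme of \cite{JRV}, including a version of Proposition~3.1. A related limit theorem for the Kruskal--Katona function had been found by Frankl, Matsumoto, Ruzsa and Tokushige \cite{FMRT}, and the connection is the subject of \cite{MM}. (Our account of \cite{FMRT,LM,M15,MM} relies on abstracts and on the summaries in \cite{AK,M17}.)

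The proof below needs no arrays, no substitute for Proposition~3.1 and no extraction of subsequences. We compute a single value of each curve, which is the depth-one case of the computation in \cite[proof of Theorem~2.5]{JRV}. The contraction \eqref{norm} then identifies the limit and gives uniform convergence in one step.

The ideas behind this approach are classical in other settings. Functional equations such as \eqref{fixed} go back to de Rham \cite{dR}; see \cite{B} for their treatment by contraction. They are applied to digital sums in \cite{G} and to the odometer in \cite{M18}, where they hold exactly at each scale. Comparing a recursion with a limiting fixed-point equation is the principle of R\"osler's contraction method \cite{R}.

\section{Results}

Given a bounded function $g$ and a point $x$, let $F^g_x$ be the linear interpolation of the sums $F_x^g(j):=\sum_{0\le i<j}g(T^ix)$. For an integer $L\ge1$, the \emph{bridge} $D^g_{x,L}\in E$ is defined by
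$$
D^g_{x,L}(t):=\frac{F^g_x(tL)-tF^g_x(L)}{L}.
$$
It satisfies the trivial bound
\begin{equation}
\label{trivial}
\|D^g_{x,L}\|\le2\|g\| .
\end{equation}
The renormalization constant and the renormalized curve of \cite{JRV} are
$$
R^g_{x,L}:=L\,\|D^g_{x,L}\|,\qquad \varphi^g_{x,L}:=D^g_{x,L}\big/\|D^g_{x,L}\|
$$
(respectively $1$ and $0$ if the bridge vanishes identically).

We call $g$ \emph{dyadic} if it is $\P_N$-measurable for some $N\ge1$. If moreover $n\ge N$, $L=\binom nk$ and $x$ lies in the base of $\tau_{n,k}$, the three objects above do not depend on $x$. We denote them by $D^g_{n,k}$, $R^g_{n,k}$ and $\varphi^g_{n,k}$.

\emph{From now on, $p\in\,]0,1[$ is fixed, and $(k(n))$ is any sequence of integers with $k(n)/n\to p$.}

\subsection{Convergence along the towers}

For a $\P_N$-measurable $g$ and $n\ge N$, let $h^g_{n,k}$ be the sum of the values of $g$ on the rungs of $\tau_{n,k}$. As in \cite{JRV}, we set
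$$
P^g(p):=\sum_{\ell=0}^N h^g_{N,\ell}\;p^\ell(1-p)^{N-\ell}\,(Np-\ell).
$$
The main theorem is \cite[Theorem 2.5]{JRV}, stated here with the exact constant in the size of $R^g_{n,k}$.

\begin{theorem}
\label{main}
For every dyadic function $g$,
\begin{equation}
\label{limit}
n\,D^g_{n,k(n)}\ \longrightarrow\ P^g(p)\,\M_p\qquad\text{uniformly on $[0,1]$.}
\end{equation}
In particular, if $P^g(p)\ne0$, then
$$
\varphi^g_{n,k(n)}\ \longrightarrow\ \sign\bigl(P^g(p)\bigr)\frac{\M_p}{\|\M_p\|}\quad\text{uniformly,}
\qquad
R^g_{n,k(n)}\sim\frac{|P^g(p)|\,\|\M_p\|}{n}\binom n{k(n)}.
$$
\end{theorem}

The basic blocks of \cite{JRV} correspond to $g=\ind{[0,1/2[}-\ind{[1/2,1[}$, for which $P^g(p)=2p(1-p)$. Writing $k=k(n)$, we get from \eqref{limit} that $nD^g_{n,k}(k/n)\to2p(1-p)$ and $D^g_{n,k}/D^g_{n,k}(k/n)\to\M_p$. Theorems 2.1 and 2.2 of \cite{JRV} are thus contained in Theorem~\ref{main}.

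\subsection{Convergence along an orbit}

The next statement is given for the basic blocks in \cite[Theorem 2.3]{JRV}.

\begin{theorem}
\label{orbit}
Let $g$ be dyadic, with $P^g(p)\ne0$. Then $\mu_p$-almost every $x$ admits a sequence $L_s\to\infty$ along which $\varphi^g_{x,L_s}$ converges uniformly to $\sign(P^g(p))\,\M_p/\|\M_p\|$.
\end{theorem}

\subsection{The degenerate case}

If $P^g(p)=0$, then \eqref{limit} does not describe the shape of the bridges. For completeness we also reprove \cite[Theorem 2.4]{JRV}, which covers this case. It plays no part in the proofs of the two preceding theorems.

\begin{theorem}
\label{compact}
Let $g$ be a dyadic function which is not of the form $c+f-f\circ T$ with $c$ constant and $f$ bounded and measurable. Then $(\varphi^g_{n,k(n)})$ has a subsequence which converges uniformly to a continuous function.
\end{theorem}

\section{Proofs}

In this section $g$ is $\P_N$-measurable, and we drop the superscript $g$ except in $P^g$. We write $(a)_j:=a(a-1)\cdots(a-j+1)$.

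\subsection{The recursion satisfied by the bridges}

\begin{lemma}
\label{l:rec}
Let $n>N$, $0<k<n$ and $r:=k/n$. Then
\begin{equation}
\label{rec}
D_{n,k}=d_{n,k}\,\Lambda_r+D_{n-1,k-1}*_rD_{n-1,k},
\end{equation}
where $d_{n,k}:=D_{n,k}(r)$ is given by
\begin{equation}
\label{d}
n\,d_{n,k}=\frac{Q(n,k)}{(n)_{N+1}},\qquad
Q(n,k):=\sum_{\ell=0}^N h_{N,\ell}\,(k)_\ell\,(n-k)_{N-\ell}\,(Nk-\ell n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{stack}, the values of $g$ along $\tau_{n,k}$ are its values along $\tau_{n-1,k-1}$ followed by its values along $\tau_{n-1,k}$. These two parts occupy the proportions $r$ and $1-r$ of the tower. Hence $D_{n,k}-D_{n-1,k-1}*_rD_{n-1,k}$ is affine on $[0,r]$ and on $[r,1]$. It takes the values $0$, $d_{n,k}$, $0$ at the points $0$, $r$, $1$, which proves \eqref{rec}.

Iterating $h_{n,k}=h_{n-1,k-1}+h_{n-1,k}$ gives $h_{n,k}=\sum_\ell h_{N,\ell}\binom{n-N}{k-\ell}$. Therefore
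\begin{equation}
\label{d2}
d_{n,k}=\frac{h_{n-1,k-1}-r\,h_{n,k}}{\binom nk}
=\sum_{\ell=0}^N h_{N,\ell}\,\frac{\binom{n-N}{k-\ell}}{\binom nk}\Bigl(\frac{k-\ell}{n-N}-\frac kn\Bigr).
\end{equation}
The quotient of binomial coefficients equals $(k)_\ell(n-k)_{N-\ell}/(n)_N$, and the last factor equals $(Nk-\ell n)/(n(n-N))$. This is \eqref{d}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s:main}

Fix $\theta$ with $\max(p,1-p)<\theta<1$. Write $k:=k(n)$ and $m:=\lfloor\sqrt n\rfloor$, and consider the positions reached from $(n,k)$ in at most $m$ steps of the recursion:
$$
W_n:=\{(n-i,k-j):\ 0\le j\le i\le m\}.
$$
Uniformly over $(n',k')\in W_n$, we have $n'/n\to1$ and $r:=k'/n'\to p$, and hence $n\,d_{n',k'}\to P^g(p)$ by \eqref{d}. We take $n$ so large that $n'>N$ and $1-\theta\le r\le\theta$ throughout $W_n$.

Put $M:=P^g(p)\,\M_p$. By \eqref{rec} and linearity,
$$
nD_{n',k'}-M=\bigl(nD_{n'-1,k'-1}-M\bigr)*_r\bigl(nD_{n'-1,k'}-M\bigr)
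+\Bigl[\,n\,d_{n',k'}\Lambda_r+M*_rM-M\,\Bigr].
$$
By continuity in $r$, the bracket converges in $E$, uniformly over $W_n$, to $P^g(p)\Lambda_p+M*_pM-M$. This limit is $0$ by \eqref{fixed}. So the largest norm $\varepsilon_n$ of the bracket over $W_n$ tends to $0$.

By \eqref{norm}, the errors $e_i:=\max_{0\le j\le i}\|nD_{n-i,k-j}-M\|$ satisfy
$$
e_i\le\theta\,e_{i+1}+\varepsilon_n\qquad(0\le i<m).
$$
We iterate this inequality and bound $e_m$ by means of \eqref{trivial}:
$$
\|nD_{n,k}-M\|=e_0\le\frac{\varepsilon_n}{1-\theta}+\theta^{\lfloor\sqrt n\rfloor}\bigl(2n\|g\|+\|M\|\bigr)\ \longrightarrow\ 0 .
$$
This proves \eqref{limit}. The other two assertions follow by taking norms and dividing. \qed

\subsection{Proof of Theorem \ref{orbit}}

We use long runs of equal digits to place $x$ near the bottom of its tower, an idea from \cite{JR} which is also used in \cite{M18}. For $\mu_p$-almost every $x$, we have $S_n(x)/n\to p$, and there is an increasing sequence $n_s>s$ such that the digits of rank $n_s-s+1,\dots,n_s$ all equal $1$.

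Write $n:=n_s$ and $k:=S_n(x)$, and let $j$ be the number of rungs below $x$ in $\tau_{n,k}$. Applying \eqref{stack} $s$ times gives $j<\binom{n-s}{k-s}$, so that
$$
\sigma:=j\Big/\binom nk\le\frac{(k)_s}{(n)_s}\le\Bigl(\frac kn\Bigr)^s\ \longrightarrow\ 0 .
$$
With $L_s:=\binom nk-j$, the definition of the bridges gives, as soon as $n\ge N$,
$$
(1-\sigma)\,D_{x,L_s}(t)=D_{n,k}\bigl(\sigma+(1-\sigma)t\bigr)-(1-t)\,D_{n,k}(\sigma).
$$
Since $\M_p$ is uniformly continuous and vanishes at $0$, it follows from \eqref{limit} that $n_sD_{x,L_s}$ converges uniformly to $P^g(p)\M_p$. We conclude by dividing by the norm. \qed

\subsection{Proof of Theorem \ref{compact}}

We keep the notation of Section~\ref{s:main}, and set $\delta_i:=\max_{0\le j\le i}|d_{n-i,k-j}|$. Applying \eqref{rec} $m$ times, we obtain
$$
D_{n,k}=u_0+\dots+u_{m-1}+v .
$$
Here $u_i$ is built from the functions $d_{n',k'}\Lambda_{k'/n'}$ of row $n'=n-i$ by $i$ rounds of juxtaposition, and $v$ is built from the bridges of row $n-m$ by $m$ rounds. Each round multiplies the largest norm by at most $\theta$, and leaves slopes unchanged. Hence
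$$
\|u_i\|\le\theta^i\delta_i,\qquad \mathrm{Lip}(u_i)\le\frac{\delta_i}{1-\theta},\qquad\|v\|\le2\theta^m\|g\| .
$$
By Appendix~\ref{app}, $P^g$ is not the zero polynomial, so Lemma~\ref{l:poly} below applies. It shows that $\|v\|/\|D_{n,k}\|\to0$. It also shows that, for large $n$, the functions $(D_{n,k}-v)/\|D_{n,k}\|\in E$ share the modulus of continuity
$$
\omega(\eta):=C\sum_{i\ge0}(1+i)^{N+1}\min\Bigl(2\theta^i,\frac\eta{1-\theta}\Bigr).
$$
By dominated convergence, $\omega(\eta)\to0$ as $\eta\to0$. The Arzel\`a--Ascoli theorem now provides the subsequence. \qed

\begin{lemma}
\label{l:poly}
Assume that $P^g$ is not the zero polynomial. There is a constant $C$ such that, for all large $n$ and all $0\le i\le m$,
$$
n^{-N-2}\le C\,\|D_{n,k}\|\qquad\text{and}\qquad\delta_i\le C\,(1+i)^{N+1}\|D_{n,k}\| .
$$
\end{lemma}

\begin{proof}
We borrow from \cite[Proposition 3.1]{JRV} the idea of comparing two norms on a space of polynomials. Let $A_n$ be the sum of the absolute values of the coefficients of $q_n(i,j):=Q(n-i,k-j)$, a polynomial in $(i,j)$ of degree at most $N+1$. Its homogeneous part of degree $N+1$ is $(-i)^{N+1}P^g(j/i)$, which is nonzero and independent of $n$. So $A_n$ is bounded away from $0$. Moreover, \eqref{d} gives, for large $n$,
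$$
|q_n(i,j)|\le n^{N+2}\,|d_{n-i,k-j}|\le2\,|q_n(i,j)|\le2A_n(1+i)^{N+1}\qquad(0\le j\le i\le m).
$$
It is therefore enough to prove that $A_n=O\bigl(n^{N+2}\|D_{n,k}\|\bigr)$.

A nonzero polynomial of degree at most $N+1$ cannot vanish on the whole grid $\{N+1,\dots,2N+2\}\times\{0,\dots,N+1\}$. The maximum modulus on this grid is thus a norm. By equivalence of norms, $A_n=O\bigl(n^{N+2}\max_{i\le2N+2}\delta_i\bigr)$.

Finally, $|d_{n',k'}|\le\|D_{n',k'}\|$ on $W_n$. By \eqref{rec} and \eqref{norm}, the norms of $D_{n'-1,k'-1}$ and $D_{n'-1,k'}$ are then at most $\frac2{1-\theta}\|D_{n',k'}\|$. Hence $\delta_i\le\bigl(\frac2{1-\theta}\bigr)^i\|D_{n,k}\|$, and we apply this for $i\le2N+2$.
\end{proof}

\section{An extension and an open problem}

It is observed in \cite[Section 4.2]{JRV} that, for a $\P_N$-measurable function $f$,
$$
P^f(p)=\int f\cdot(Np-S_N)\,d\mu_p=-\cov_{\mu_p}(f;S_K)\qquad\text{for all }K\ge N .
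$$
The authors ask whether their theorem survives for a general $g$ when $\cov_{\mu_p}(g;S_K)$ has a nonzero limit. Since \eqref{limit} is linear in $g$, we can answer positively for a class which contains all H\"older functions.

\begin{proposition}
Assume that the oscillation of $g$ on each atom of $\P_N$ is at most $w_N$, where $\sum_NNw_N<\infty$. Then $\gamma:=-\lim_K\cov_{\mu_p}(g;S_K)$ exists. For any points $x_n$ in the base of $\tau_{n,k(n)}$, and $L_n:=\binom n{k(n)}$, the functions $nD^g_{x_n,L_n}$ converge uniformly to $\gamma\M_p$.
\end{proposition}

\begin{proof}
We claim that there are $C$ and $n_0$ such that, for every $N\ge1$ and every $\P_N$-measurable $f$,
\begin{equation}
\label{dom}
n\,\|D^f_{x_n,L_n}\|\le CN\|f\|\qquad(n\ge n_0).
\end{equation}
Choose $n_0$ so that, for $n\ge n_0$, we have $m\le n/4$ and $1-\theta\le r\le\theta$ on $W_n$. If $N>n/4$, the claim follows from \eqref{trivial}. If $N\le n/4$, we use $|h^f_{N,\ell}|\le\binom N\ell\|f\|$ and Vandermonde's identity in \eqref{d2}. This gives $|d^f_{n',k'}|\le N\|f\|/(n'-N)\le2N\|f\|/n$ on $W_n$. Iterating \eqref{rec} $m$ times, we get
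$$
n\,\|D^f_{n,k(n)}\|\le\frac{2N\|f\|}{1-\theta}+2n\theta^m\|f\|,
$$
and \eqref{dom} follows because $n\theta^m$ is bounded.

Let $g_N$ be the $\P_N$-measurable function which agrees with $g$ at the left endpoint of each atom, and let $g_0:=0$. The functions $f_N:=g_N-g_{N-1}$ satisfy $\sum_Nf_N=g$ and $\sum_NN\|f_N\|<\infty$. By \eqref{limit}, \eqref{dom} and dominated convergence, the series $\sum_NP^{f_N}(p)$ converges and
$$
nD^g_{x_n,L_n}\ \longrightarrow\ \Bigl(\sum_NP^{f_N}(p)\Bigr)\M_p .
$$
The $K$th partial sum of this series is $-\cov_{\mu_p}(g_K;S_K)$. It differs from $-\cov_{\mu_p}(g;S_K)$ by at most $Kw_K$, which tends to $0$.
\end{proof}

\subsubsection*{Question}
This argument uses uniform approximation by dyadic functions, so it does not reach the indicators of arbitrary intervals mentioned in \cite{JRV}. Can the condition on the oscillations be replaced by a condition on approximation in $L^2(\mu_p)$, for typical base points?

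\appendix
\section{Functions whose polynomial vanishes identically}
\label{app}

We check the following fact, noted in \cite{JRV} and needed here only for Theorem~\ref{compact}: if $g$ is $\P_N$-measurable and $P^g\equiv0$, then $g=c+f-f\circ T$ for a constant $c$ and a bounded measurable $f$.

Let $G(p):=\sum_\ell h^g_{N,\ell}\,p^\ell(1-p)^{N-\ell}$. Differentiating gives $P^g(p)=-p(1-p)G'(p)$, so $G$ is a constant $c$. The polynomials $p^\ell(1-p)^{N-\ell}$ are linearly independent, hence $h^g_{N,\ell}=c\binom N\ell$. In other words, $g-c$ has sum zero along each tower $\tau_{N,\ell}$. For $x$ in the base of $\tau_{N,\ell}$ and $0\le j<\binom N\ell$, set
$$
f(T^jx):=-\sum_{0\le i<j}(g-c)(T^ix).
$$
This function is $\P_N$-measurable, and $g-c=f-f\circ T$ below the top rungs. By \eqref{stack}, $T$ sends points of the top rungs of level $N$ into the bases of level $N$, where $f=0$. Since the sums along the towers vanish, the identity holds on the top rungs too.

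\begin{thebibliography}{99}

\bibitem{AK} P. C. Allaart and K. Kawamura, \emph{The Takagi function: a survey}, Real Anal. Exchange \textbf{37} (2011/12), 1--54; arXiv:1110.1691.

\bibitem{B} M. F. Barnsley, \emph{Fractal functions and interpolation}, Constr. Approx. \textbf{2} (1986), 303--329.

\bibitem{FMRT} P. Frankl, M. Matsumoto, I. Z. Ruzsa and N. Tokushige, \emph{Minimum shadows in uniform hypergraphs and a generalization of the Takagi function}, J. Combin. Theory Ser. A \textbf{69} (1995), 125--148.

\bibitem{G} R. Girgensohn, \emph{Digital sums and functional equations}, Integers \textbf{12} (2012), 141--160.

\bibitem{JR} \'E. Janvresse and T. de la Rue, \emph{The Pascal adic transformation is loosely Bernoulli}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 133--139.

\bibitem{JRV} \'E. Janvresse, T. de la Rue and Y. Velenik, \emph{Self-similar corrections to the ergodic theorem for the Pascal-adic transformation}, Stoch. Dyn. \textbf{5} (2005), 1--25; arXiv:math/0406078, whose numbering we follow.

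\bibitem{LM} A. A. Lodkin and A. R. Minabutdinov, \emph{Limiting curves for the Pascal adic transformation}, J. Math. Sci. (N.Y.) \textbf{216} (2016), 94--119.

\bibitem{MP} X. M\'ela and K. Petersen, \emph{Dynamical properties of the Pascal adic transformation}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 227--256.

\bibitem{M15} A. R. Minabutdinov, \emph{Random deviations of ergodic sums for the Pascal adic transformation in the case of the Lebesgue measure}, J. Math. Sci. (N.Y.) \textbf{209} (2015), 953--978.

\bibitem{M17} A. R. Minabutdinov, \emph{Limiting curves for polynomial adic systems}, J. Math. Sci. (N.Y.) \textbf{224} (2017), 286--303; arXiv:1701.07617.

\bibitem{M18} A. R. Minabutdinov, \emph{Limiting curves for the dyadic odometer and the generalized Trollope--Delange formula}, arXiv:1801.03120 (2018).

\bibitem{MM} A. R. Minabutdinov and I. E. Manaev, \emph{The Kruskal--Katona function, Conway sequence, Takagi curve, and Pascal adic}, J. Math. Sci. (N.Y.) \textbf{196} (2014), 192--198.

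\bibitem{dR} G. de Rham, \emph{Sur un exemple de fonction continue sans d\'eriv\'ee}, Enseign. Math. \textbf{3} (1957), 71--72.

\bibitem{R} U. R\"osler, \emph{A limit theorem for ``Quicksort''}, RAIRO Inform. Th\'eor. Appl. \textbf{25} (1991), 85--100.

\bibitem{T} T. Takagi, \emph{A simple example of the continuous function without derivative}, Proc. Phys.-Math. Soc. Japan \textbf{1} (1903), 176--177.

\bibitem{V} A. M. Vershik, \emph{A theorem on the Markov periodic approximation in ergodic theory}, J. Soviet Math. \textbf{28} (1985), 667--674.

\end{thebibliography}

\end{document}
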